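# A short proof of the diffusive limit of the ordered Chinese restaurant up-down chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivera-Lopez and Rizzolo proved that the up-down chains of the ordered $(\alpha,\theta)$ Chinese restaurant process converge to a Feller diffusion on the open subsets of $(0,1)$, and they found its generator on a core. We prove their full theorem from two elementary lemmas. The first computes the commutator of two derivations on a single letter. The second samples from a closed set by applying an empirical distribution function to it. The limiting semigroup is then given by an explicit formula.

## 1. The theorem

Fix $0\le\alpha<1$ and $\theta\ge0$ with $\alpha+\theta>0$. Let $\mathcal C_n$ be the set of compositions $\sigma=(\sigma_1,\dots,\sigma_\ell)$ of $n$, viewed as rows of tables with $\sigma_i$ customers at table $i$. Kernels act on functions from the left and on measures from the right. All norms of functions are supremum norms.

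**The chains.** The up-step $U_n$, from $\mathcal C_n$ to $\mathcal C_{n+1}$, adds a customer who

- joins table $i$ with weight $\sigma_i-\alpha$,
- opens a table immediately to the right of table $i$ with weight $\alpha$, or
- opens a table at the left end with weight $\theta$.

Probabilities are weights divided by their sum $n+\theta$, and $U_0(\varnothing,(1))=1$. The down-step $D_n$, from $\mathcal C_n$ to $\mathcal C_{n-1}$, removes a uniformly chosen customer and discards the table if it becomes empty. The up-down chain $X_n$ on $\mathcal C_n$ has transition matrix
$$P_n=U_nD_{n+1}.$$

**The state space.** We identify an open subset of $(0,1)$ with its complement in $[0,1]$. Thus $\mathcal U$ is the compact space of closed sets $Z$ with $\{0,1\}\subset Z\subset[0,1]$, under the Hausdorff metric $d_H$. For $n\ge1$, $\sigma\in\mathcal C_n$ and $f\in C(\mathcal U)$, put
$$\iota(\sigma)=\Big\{0,\frac{\sigma_1}{n},\frac{\sigma_1+\sigma_2}{n},\dots,1\Big\},\qquad (\pi_nf)(\sigma)=f(\iota(\sigma)).$$

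Let $M_n=(U_0\cdots U_{n-1})(\varnothing,\cdot)$ be the law of the restaurant with $n$ customers. This is the left-to-right reversal of the $(\alpha,\theta)$-regenerative composition law [GP; PW, Prop. 6]. The $(\alpha,\theta)$-Poisson–Dirichlet interval partition law $M$ is by definition the weak limit of $M_n\circ\iota^{-1}$. We reprove that this limit exists.

**Test functions.** For a composition $\rho=(\rho_1,\dots,\rho_\ell)$, let $m^o_\rho$ be the unique continuous function on $\mathcal U$ such that
$$m^o_\rho(Z)=\sum_{i_1<\dots<i_\ell}y_{i_1}^{\rho_1}\cdots y_{i_\ell}^{\rho_\ell}\tag{1}$$
whenever $[0,1]\setminus Z=(0,y_1)\cup(y_1,y_1+y_2)\cup\cdots$ with $y_i\ge0$ and $\sum y_i=1$. In particular $m^o_\varnothing=1$. These functions are due to Gnedin [G], and we construct them in Section 4. Let $\mathcal F$ be their linear span. Write
$$\lambda_k=k(k-1+\theta),\qquad \binom k\rho=\frac{k!}{\prod_r\rho_r!}\quad(\rho\in\mathcal C_k).$$

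**Theorem** ([RR1, Theorems 1.3 and 1.4, Proposition 7.2]).

1. *There is a linear operator $\mathcal A$ on $\mathcal F$ with $\mathcal A1=0$ and*
$$\mathcal Am^o_\rho=\lambda_k\Bigg(-m^o_\rho+\sum_{\mu\in\mathcal C_{k-1}}U_{k-1}(\mu,\rho)\,\frac{\binom{k-1}{\mu}}{\binom k\rho}\,m^o_\mu\Bigg),\qquad \rho\in\mathcal C_k,\ k\ge1.\tag{2}$$
*It is closable, and its closure generates a conservative Feller semigroup $(T_t)$ on $C(\mathcal U)$.*

2. *For every $f\in C(\mathcal U)$, uniformly for $t$ in bounded intervals,*
$$\big\|P_n^{\lfloor n^2t\rfloor}\pi_nf-\pi_nT_tf\big\|\longrightarrow0.$$

3. *For every initial law, the Feller process $Y$ with semigroup $(T_t)$ has continuous paths. If $\iota(X_n(0))\Rightarrow Y(0)$, then*
$$\big(\iota(X_n(\lfloor n^2t\rfloor))\big)_{t\ge0}\Longrightarrow (Y(t))_{t\ge0}\quad\text{in }D([0,\infty),\mathcal U).$$

4. *The law $M$ is stationary for $Y$.*

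## 2. Earlier proofs and what is new

The original proof [RR1] follows the method of Borodin–Olshanski [BO1] and Petrov [P1]. It counts paths in the graph of compositions and computes the action of $P_n$ on factorial quasisymmetric monomials by a long case analysis. It then maps the algebra of quasisymmetric functions into $C(\mathcal U)$ using [G], obtains density from the Stone–Weierstrass theorem, and applies a generation and approximation theorem from [BO1].

The simplest previous approach known to me is that of Féray and Rivera-Lopez [FR]. They treat up-down chains that satisfy a commutation relation of the kind studied by Fulman [F] and Petrov [P2], and they observe that the present chains satisfy it. They diagonalize such chains and obtain a Feller limit under analytic hypotheses that link the chains to the limiting space. As they point out in their discussion of the literature, verifying those hypotheses is nontrivial for the earlier examples, including this one.

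For $\alpha>0$, there is also a pathwise construction of the limiting diffusion from marked Lévy processes, up to a constant time change [FRSW].

The theorem is not new, and neither is the commutation relation. The use of intertwining to construct processes and prove convergence also appears in [BO2, RR2, FR]. The contribution here is a complete short proof, based on three simplifications.

- **The combinatorics reduces to one table.** Up to normalization and one boundary term, the two steps are derivations of a free algebra. Their commutator is therefore determined by a two-line calculation. This replaces Sections 2–5 of [RR1].
- **The analytic input has a direct proof.** A sample from $Z$ is the image of $Z$ under an empirical distribution function. Density of $\mathcal F$ then follows as in Bernstein's proof of the Weierstrass theorem. We need neither a product rule for the test functions nor a theorem that they separate points. This supplies the input that [FR] takes as hypotheses.
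- **The semigroup is constructed before its generator.** It is the explicit limit (9). Positivity is immediate, and so is the consistency of (2) on the linearly dependent family $(m^o_\rho)$. We use no eigenfunctions and invoke neither the Hille–Yosida theorem nor the Trotter–Kurtz theorem.

Besides the Glivenko–Cantelli theorem, the proof uses three textbook facts.

**(A)** [EK, Ch. 1, Prop. 3.3] Let $L$ generate a strongly continuous contraction semigroup on a Banach space. A dense subspace that lies in the domain of $L$ and is invariant under the semigroup is a core for $L$.

**(B)** [EK, Ch. 4, Thms. 2.7 and 2.12] A conservative Feller semigroup $(T_t)$ on a compact metric space $E$ has a càdlàg Markov process $Y$ for each initial law. Let $X_n$ be finite Markov chains with matrices $P_n$, whose state spaces are mapped into $E$ by $\iota$. Suppose that $\|P_n^{\lfloor n^2t\rfloor}(f\circ\iota)-(T_tf)\circ\iota\|\to0$ for all $f\in C(E)$ and $t\ge0$, and that $\iota(X_n(0))\Rightarrow Y(0)$. Then $\iota(X_n(\lfloor n^2\,\cdot\,\rfloor))\Rightarrow Y$ in $D([0,\infty),E)$.

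**(C)** [EK, Ch. 3, Thm. 3.10.2] If processes converge in law in $D([0,\infty),E)$ and their jumps are bounded by constants tending to $0$, then the limit is almost surely continuous.

## 3. The commutation relation

For $n\ge1$ put
$$Q_n=\lambda_n(D_nU_{n-1}-I).$$
This is the generator of a continuous-time Markov chain on $\mathcal C_n$, so $e^{tQ_n}$ is a stochastic matrix. Note that $Q_1=0$.

**Lemma 1.** *For $n\ge1$, we have $\lambda_{n+1}(U_nD_{n+1}-I)=Q_n$. Equivalently, $P_n=I+Q_n/\lambda_{n+1}$.*

*Proof.* Identify $\sigma$ with the word $x_{\sigma_1}\cdots x_{\sigma_\ell}$ in the free associative algebra $\mathbb R\langle x_1,x_2,\dots\rangle$, and set $x_0=1$. Recall that a derivation is a linear map $\delta$ with $\delta(ww')=\delta(w)w'+w\delta(w')$. Define derivations $\partial$ and $v$ by
$$\partial x_m=m\,x_{m-1},\qquad v\,x_m=(m-\alpha)x_{m+1}+\alpha\,x_mx_1\qquad(m\ge1).$$
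The second formula also holds for $m=0$, where both sides vanish. Put $u(w)=v(w)+\theta x_1w$. By the Leibniz rule and the definitions of the two steps, for $\sigma\in\mathcal C_n$,
$$u\,\sigma=(n+\theta)\sum_\tau U_n(\sigma,\tau)\,\tau,\qquad \partial\sigma=n\sum_\tau D_n(\sigma,\tau)\,\tau.\tag{3}$$

On a single letter,
$$\begin{aligned}\partial v\,x_m&=m(m+1-\alpha)\,x_m+\alpha m\,x_{m-1}x_1,\\ v\partial\,x_m&=m(m-1-\alpha)\,x_m+\alpha m\,x_{m-1}x_1.\end{aligned}$$
So $\partial v-v\partial$ multiplies $x_m$ by $2m$. A commutator of derivations is a derivation, so it multiplies every $\sigma\in\mathcal C_n$ by $2n$. Since also $\partial(x_1w)-x_1\partial w=w$, we get
$$(\partial u-u\partial)\,\sigma=(2n+\theta)\,\sigma=(\lambda_{n+1}-\lambda_n)\,\sigma.$$
By (3), this says that $\lambda_{n+1}U_nD_{n+1}-\lambda_nD_nU_{n-1}=(\lambda_{n+1}-\lambda_n)I$. ∎

Comparing Lemma 1 with the definition $Q_{n+1}=\lambda_{n+1}(D_{n+1}U_n-I)$ gives
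$$Q_{n+1}D_{n+1}=D_{n+1}Q_n,\qquad U_nQ_{n+1}=Q_nU_n.\tag{4}$$
Let $D_{n,k}=D_nD_{n-1}\cdots D_{k+1}$, with $D_{n,n}=I$. This kernel keeps a uniformly chosen set of $k$ customers. Iterating the first identity in (4) gives $Q_nD_{n,k}=D_{n,k}Q_k$, and therefore
$$P_n^{\,j}D_{n,k}=D_{n,k}\big(I+Q_k/\lambda_{n+1}\big)^j\qquad(1\le k\le n,\ j\ge0).\tag{5}$$

## 4. Sampling from a closed set

Let $\xi_1,\xi_2,\dots$ be independent and uniform on $(0,1)$, and for $k\ge1$ let
$$F_k(z)=\tfrac1k\,\#\{i\le k:\xi_i\le z\}.$$
For $Z\in\mathcal U$, the image $F_k(Z)$ is a subset of $\{0,\frac1k,\dots,1\}$ containing $0$ and $1$. It therefore equals $\iota(\sigma)$ for a unique $\sigma\in\mathcal C_k$. Let $K_k(Z,\cdot)$ be the law of this composition, and set $K_0(Z,\varnothing)=1$.

Equivalently, seat $\xi_1,\dots,\xi_k$ from left to right, with $\xi_i<\xi_j$ at the same table exactly when $Z\cap[\xi_i,\xi_j)=\emptyset$. This is the ordered paintbox of Gnedin [G], to whom its continuity and law of large numbers are also due. The description as an image gives at once
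$$\sup_{Z\in\mathcal U}d_H(F_k(Z),Z)\le\Delta_k:=\sup_{0\le z\le1}|F_k(z)-z|.\tag{6}$$
By the Glivenko–Cantelli theorem, $\Delta_k\to0$ almost surely.

**Lemma 2.** *Let $1\le k\le n$, $g:\mathcal C_k\to\mathbb R$ and $f\in C(\mathcal U)$. Then:*

- (a) $K_kD_k=K_{k-1}$;
- (b) $\|\pi_nK_kg-D_{n,k}g\|\le k^2\|g\|/n$;
- (c) $K_kg\in C(\mathcal U)$;
- (d) $\|K_n\pi_nf-f\|\to0$ *as* $n\to\infty$.

*Proof.* (a) Whether two points share a table does not depend on the other points. Given the set $\{\xi_1,\dots,\xi_k\}$, the point $\xi_k$ is a uniformly chosen element of it. So deleting $\xi_k$ performs a down-step.

(b) Let $Z=\iota(\sigma)$ with $\sigma\in\mathcal C_n$. Number the customers of $\sigma$ from left to right, and let $\xi_i$ select customer $\lceil n\xi_i\rceil$. Almost surely, two points share a table exactly when the customers they select do. The $k$ selections are distinct except on an event of probability at most $\binom k2/n$. Given that they are distinct, they form a uniform $k$-subset, so the sampled composition has law $D_{n,k}(\sigma,\cdot)$. The two expectations of $g$ thus differ by at most $2\binom k2\|g\|/n$.

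(c) Let $Z_j\to Z$. Almost surely, no $\xi_i$ is one of the countably many endpoints of components of $[0,1]\setminus Z$. Then for any two sample points $a<b$, either $Z$ meets $(a,b)$ or $Z$ misses $[a,b]$. Each alternative persists under small Hausdorff perturbations of $Z$. Hence almost surely $F_k(Z_j)=F_k(Z)$ for all large $j$, and bounded convergence gives $K_kg(Z_j)\to K_kg(Z)$.

(d) We have $K_n\pi_nf(Z)=\mathbb E f(F_n(Z))$. Let $\omega$ be the modulus of continuity of $f$. By (6) and bounded convergence, $\|K_n\pi_nf-f\|\le\mathbb E\,\omega(\Delta_n)\to0$. ∎

For $Z$ as in (1) and $\rho\in\mathcal C_k$, the multinomial formula shows that $K_k(Z,\rho)$ is $\binom k\rho$ times the right side of (1). Such sets $Z$ include every $\iota(\sigma)$, so they are dense by (6). Together with (c), this proves that $m^o_\rho$ exists, is unique, and satisfies
$$K_k(\cdot,\rho)=\binom k\rho\,m^o_\rho.\tag{7}$$
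The ranges of the operators $K_k$ increase with $k$, by (a). Hence
$$\mathcal F=\{K_kg:\ k\ge1,\ g:\mathcal C_k\to\mathbb R\},$$
and $\mathcal F$ is dense in $C(\mathcal U)$ by (d).

## 5. Proof of the theorem

**The semigroup and part 2.** Put $S_n(t)=P_n^{\lfloor n^2t\rfloor}\pi_n$, and fix $k\ge1$ and $g:\mathcal C_k\to\mathbb R$. Apply Lemma 2(b) to $g$ and to $e^{tQ_k}g$, and use (5). Since stochastic matrices are contractions, we obtain for $n\ge k$
$$\big\|S_n(t)K_kg-\pi_nK_ke^{tQ_k}g\big\|\le\frac{2k^2}{n}\|g\|+\Big\|\big(I+Q_k/\lambda_{n+1}\big)^{\lfloor n^2t\rfloor}g-e^{tQ_k}g\Big\|.\tag{8}$$
Here $Q_k$ is a fixed finite matrix and $\lambda_{n+1}/n^2\to1$. So the right side tends to $0$, uniformly for bounded $t$.

We define
$$T_tf=\lim_{n\to\infty}K_nS_n(t)f,\qquad f\in C(\mathcal U).\tag{9}$$
For $f=K_kg$, the limit exists in norm by (8) and Lemma 2(d), and
$$T_tK_kg=K_ke^{tQ_k}g.\tag{10}$$
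The operators $K_nS_n(t)$ are positive linear contractions of $C(\mathcal U)$ that fix $1$. Since $\mathcal F$ is dense, the limit (9) exists for every $f$, and $T_t$ has the same properties.

On $\mathcal F$, identity (10) gives $T_0=I$, $T_sT_t=T_{s+t}$ and strong continuity, while (8) gives part 2. All the operators involved are contractions, so these statements extend to $C(\mathcal U)$ by density. Thus $(T_t)$ is a conservative Feller semigroup and part 2 holds.

**Part 1.** Let $L$ be the generator of $(T_t)$. Differentiating (10) at $t=0$ and using Lemma 2(a), we see that $\mathcal F$ lies in the domain of $L$ and
$$LK_kg=K_kQ_kg=\lambda_k\big(K_{k-1}U_{k-1}g-K_kg\big).$$
For $g=\mathbf 1_{\{\rho\}}/\binom k\rho$, this is exactly (2), by (7). So $\mathcal A$ is well defined, being the restriction of $L$ to $\mathcal F$. By (10), the dense subspace $\mathcal F$ is invariant under $(T_t)$. By (A), $\mathcal A$ is closable with closure $L$.

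**Part 3.** The convergence follows from part 2 and (B). It remains to prove continuity of paths.

Removing a customer from a composition of $n+1$ moves each cut point $s/(n+1)$ to $s/n$ or $(s-1)/n$, and all the new cut points arise in this way. Since $(s-1)/n\le s/(n+1)\le s/n$, the set moves by at most $1/n$ in $d_H$. An up-step is the reverse of such a removal. So the jumps of $\iota(X_n)$ are at most $2/n$.

Given any initial law $\nu$ for $Y$, start $X_n$ from $\nu K_n$. Then $\iota(X_n(0))\Rightarrow\nu$ by Lemma 2(d). Hence the rescaled chains converge to $Y$, which is continuous by (C).

**Part 4.** We have $M_1Q_1=0$, and (4) gives $M_{n+1}Q_{n+1}=M_nQ_nU_n$. So $M_nQ_n=0$ for all $n$, and Lemma 1 gives
$$M_{n+1}D_{n+1}=M_nP_n=M_n.$$
Thus $M_nD_{n,k}=M_k$, and Lemma 2(b) yields $M_n\pi_nK_kg\to M_kg$. Since $\mathcal F$ is dense and $\mathcal U$ is compact, the weak limit $M$ of $M_n\circ\iota^{-1}$ exists. Finally, by part 2, for every $f\in C(\mathcal U)$,
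$$MT_tf=\lim_nM_n\pi_nT_tf=\lim_nM_nP_n^{\lfloor n^2t\rfloor}\pi_nf=\lim_nM_n\pi_nf=Mf.$$
This completes the proof. ∎

## 6. Two by-products

Neither of the following is needed for the theorem.

**A rate of convergence.** *There is a constant $C_\theta$ such that, for all $1$-Lipschitz $f:\mathcal U\to\mathbb R$, $n\ge1$ and $t\ge0$,*
$$\big\|P_n^{\lfloor n^2t\rfloor}\pi_nf-\pi_nT_tf\big\|\le C_\theta(1+t)\,n^{-1/5}.$$

*Proof.* After subtracting a constant, we may assume $\|f\|\le1$. Let $k\le n$ and $g=\pi_kf$. The Dvoretzky–Kiefer–Wolfowitz inequality [DKW] states that $\mathbb P(\Delta_k>\varepsilon)\le Ce^{-2k\varepsilon^2}$ for a universal constant $C$. With (6), it gives $\|f-K_kg\|\le\mathbb E\Delta_k=O(k^{-1/2})$.

Put $h=1/\lambda_{n+1}$ and $j=\lfloor n^2t\rfloor$. The matrices $I+hQ_k$ and $e^{sQ_k}$ are stochastic, so Taylor's formula and telescoping give, in operator norm,
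$$\|(I+hQ_k)^j-e^{tQ_k}\|\le jh^2\|Q_k\|^2+|jh-t|\,\|Q_k\|.$$
Here $\|Q_k\|\le2\lambda_k$, $jh^2\le t/n^2$ and $|jh-t|\le n^{-2}+(1+\theta)t/n$. By (8), the total error is at most a constant depending on $\theta$ times
$$(1+t)\big(k^{-1/2}+k^2/n+k^4/n^2\big).$$
Take $k=\lceil n^{2/5}\rceil$. ∎

**Three parameters.** In the restaurant of Shi and Winkel [SW], a new table at the right end has an arbitrary weight $\theta'\ge0$ in place of $\alpha$. This adds $(\theta'-\alpha)wx_1$ to $u(w)$. Since $\partial(wx_1)-(\partial w)x_1=w$, Lemma 1 holds with
$$\lambda_n=n(n-1+\theta+\theta'-\alpha).$$
These numbers are positive for $n\ge2$, and still $Q_1=0$. Sections 4 and 5 apply unchanged, so the theorem holds for these up-down chains, with $M_n$ and $M$ defined from the new up-step.

## References

[BO1] A. Borodin and G. Olshanski, Infinite-dimensional diffusions as limits of random walks on partitions, *Probab. Theory Related Fields* 144 (2009), 281–318.

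[BO2] A. Borodin and G. Olshanski, Markov processes on the path space of the Gelfand–Tsetlin graph and on its boundary, *J. Funct. Anal.* 263 (2012), 248–303.

[DKW] A. Dvoretzky, J. Kiefer and J. Wolfowitz, Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator, *Ann. Math. Statist.* 27 (1956), 642–669.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[F] J. Fulman, Commutation relations and Markov chains, *Probab. Theory Related Fields* 144 (2009), 99–136.

[FR] V. Féray and K. Rivera-Lopez, Up-down chains and scaling limits: application to permuton- and graphon-valued diffusions, arXiv:2512.20338.

[FRSW] N. Forman, D. Rizzolo, Q. Shi and M. Winkel, Diffusions on a space of interval partitions: the two-parameter model, *Electron. J. Probab.* 28 (2023), no. 61.

[G] A. Gnedin, The representation of composition structures, *Ann. Probab.* 25 (1997), 1437–1450.

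[GP] A. Gnedin and J. Pitman, Regenerative composition structures, *Ann. Probab.* 33 (2005), 445–479.

[P1] L. Petrov, A two-parameter family of infinite-dimensional diffusions in the Kingman simplex, *Funct. Anal. Appl.* 43 (2009), 279–296.

[P2] L. Petrov, $\mathfrak{sl}(2)$ operators and Markov processes on branching graphs, *J. Algebraic Combin.* 38 (2013), 663–720.

[PW] J. Pitman and M. Winkel, Regenerative tree growth: binary self-similar continuum random trees and Poisson–Dirichlet compositions, *Ann. Probab.* 37 (2009), 1999–2041.

[RR1] K. Rivera-Lopez and D. Rizzolo, Diffusive limits of two-parameter ordered Chinese Restaurant Process up-down chains, arXiv:2011.06577.

[RR2] K. Rivera-Lopez and D. Rizzolo, The leftmost column of ordered Chinese Restaurant Process up-down chains: intertwining and convergence, arXiv:2110.10848.

[SW] Q. Shi and M. Winkel, Up-down ordered Chinese restaurant processes with two-sided immigration, emigration and diffusion limits, arXiv:2012.15758.
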